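\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{A sharp twelfth moment estimate for lattice points in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(r,x)$ be the error in counting the integer points of $r\Omega+x$. For a planar convex body $\Omega$ with $C^2$ boundary of positive curvature, we show that the $p$th moment of $D$ over $x\in\T^2$ and $R\le r\le 2R$ is $O(R^{p/2})$ for all $p<12$, and that $12$ cannot be increased in this class. For radii in $[R,R+R^\beta]$ the critical exponent is $6+6\beta$. For smooth bodies in $\R^d$ we obtain the range $p<2d(d+1)/(d-1)^2$. The proof rests on a superlevel set estimate for waves on the torus, which also gives sharp Strichartz estimates over long time intervals.
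\end{abstract}
\maketitle

\section{Introduction}

We combine decoupling for the cone with a count of lattice points in thin sectors to bound the set where the lattice point discrepancy is large. Let $\Omega\subset\R^d$, $d\ge2$, be a convex body whose boundary has positive Gaussian curvature. Its discrepancy is
\[ D(r,x)=\#\big(\Z^d\cap(r\Omega+x)\big)-r^d|\Omega|,\qquad r\ge1,\quad x\in\T^d=\R^d/\Z^d. \]
For smooth $\Omega$, the classical bound of van der Corput and Hlawka \cite{Hl} is $|D|\lesssim r^{d(d-1)/(d+1)}$. The typical size is much smaller: Kendall \cite{Ke} showed that the $L^2$ norm in $x$ is $O(r^{(d-1)/2})$. Hardy's conjecture for the circle says that $r^{1/2+\e}$ is a pointwise bound. The moment problem asks for which $p$ the $L^p$ average has the typical size.

For averages over $x$ alone, Huxley \cite{Hu} reached $p=4$ in the plane, up to a logarithm. Brandolini, Colzani, Gigante and Travaglini \cite{BCGT} obtained $p<2d/(d-1)$. Colzani, Gariboldi and Gigante \cite{CGG} enlarged the range by averaging over $r$ as well. To our knowledge, the ranges obtained in this way do not go beyond
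\[ p_c=\frac{2(d+1)}{d-1}, \]
which is $6$ in the plane. For the circle centered at the origin, the average over $R\le r\le2R$ is a classical problem. There Ivi\'c \cite{Iv} and Heath-Brown \cite{HB} reached the exponents $35/4$ and $28/3$, and later pointwise bounds have increased these a little.

We consider translations together with long intervals of radii. For $0<\beta\le1$, set
\[ M_p(R,\beta)=\frac1{R^\beta}\int_R^{R+R^\beta}\!\!\int_{\T^d}|D(r,x)|^p\,dx\,dr,\qquad p_\beta=\frac{2(d+1)(d-1+\beta)}{(d-1)^2}. \]

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a convex body with positive Gaussian curvature. Assume that $\partial\Omega$ is $C^2$ if $d=2$ and $C^\infty$ if $d\ge3$. For $0<\beta\le1$ and $R\ge1$,
\[ M_p(R,\beta)\le
\begin{cases} C_p\,R^{p\frac{d-1}2}, & 1\le p<p_\beta,\\[2pt]
C_{p,\e}\,R^{p\frac{d(d-1)}{d+1}-(d-1)-\beta+\e}, & p_\beta\le p<\infty,\ \e>0.\end{cases} \]
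The constants may also depend on $\Omega$ and $\beta$.
\end{theorem}

In the plane $p_\beta=6+6\beta$, and the case $\beta=1$ includes
\[ \frac1R\int_R^{2R}\!\!\int_{\T^2}|D(r,x)|^{12}\,dx\,dr\le C_\e R^{6+\e}. \]
The next theorem shows that $6+6\beta$ is exactly the critical exponent for $C^2$ domains.

\begin{theorem}\label{sharp}
There are a planar convex body with $C^2$ boundary of positive curvature and a sequence $R_i\to\infty$ such that $M_p(R_i,\beta)\ge c_{p,\e}R_i^{\frac{2p}3-1-\beta-\e}$ for all $p\ge2$, $0<\beta\le1$ and $\e>0$. In particular, $R^{-p/2}M_p(R,\beta)$ is unbounded for every $p>6+6\beta$.
\end{theorem}

We do not claim that $p_\beta$ is optimal for smooth bodies. For the circle one expects all moments to have the typical size.

As a function of $(x,r)$, the discrepancy is essentially a solution of a half-wave equation on $\T^d$, with $r$ in the role of time. Call $h:\R^d\to\R$ \emph{admissible} if it is positively homogeneous of degree one, $C^2$ away from $0$, and its Hessian at each $\xi\ne0$ is positive definite on $\xi^\perp$. The support function $h(\xi)=\max_{y\in\Omega}y\cdot\xi$ of $\Omega$ is admissible. So is the square root of any positive definite quadratic form. For $N\ge2$, write $\A_N=\{k\in\Z^d:N\le|k|<2N\}$, $e(s)=e^{2\pi is}$, and
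\[ u_a(x,t)=\sum_{k\in\A_N}a(k)\,e\big(k\cdot x+th(k)\big). \]
A \emph{normalized wave at frequency $N$} is a function
\[ v(x,t)=\sum_j m_j(t)\,u_{a_j}(x,t),\qquad \|m_j\|_\infty\le1,\qquad\sum_j\|a_j\|_{\ell^2}\le1. \]
The main example is a single $u_a$ with $\|a\|_2\le1$. The factors $m_j$ will absorb the amplitude in the Fourier expansion of $D$.

\begin{theorem}\label{level}
Let $h$ be admissible, let $v$ be a normalized wave at frequency $N$, and let $I$ be an interval of length $T\ge1$. Put $T_*=N^{\frac{d+1}{d-1}}$ and define $\kappa\in[0,\frac2{d-1}]$ by $N^{1+\kappa}=\min(\max(T,N),T_*)$. Then for all $\alpha>0$ and $\e>0$,
\begin{equation}\label{leveleq}
\frac1T\big|\{(x,t)\in\T^d\times I:|v|>\alpha N^{1/2}\}\big|\le C_\e N^\e\alpha^{-p_c}E,\qquad E=\frac1T+\frac1{T_*}+\frac1N(1+\alpha)^{-\frac{2\kappa}{d-1}}.
\end{equation}
\end{theorem}

Decoupling alone gives \eqref{leveleq} with $E=T^{-1}+N^{-1}$. At $\alpha\sim1$ this is sharp, as one sees by taking $a$ constant on the multiples of a coordinate vector. The gain in Theorem \ref{level} occurs at larger amplitudes and times $T>N$.

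Our second application is to the best constant $S_p(N,T)$ in $\|u_a\|_{L^p(\T^d\times[0,T])}\le S_p(N,T)\|a\|_2$.

\begin{theorem}\label{strich}
For admissible $h$, $2\le p<\infty$, $N\ge2$ and $T\ge1$,
\begin{equation}\label{stricheq}
S_p(N,T)\le C_\e N^\e\Big[N^{\frac d2-\frac{d+1}p}+T^{\frac1p}\Big(N+N\big(\tfrac NT\big)^{\frac{d-1}2}\Big)^{\frac12-\frac1p}+T^{\frac1p}N^{\frac d2-\frac{d(d+1)}{(d-1)p}}\Big].
\end{equation}
Up to constants, the first two terms in brackets are lower bounds for every $h$. There are an admissible $h$ and $N_i\to\infty$ for which the third term, divided by $\log N_i$, is also a lower bound for $N=N_i$ and all $T\le N_i^i$.
\end{theorem}

The third term is dominated by the others if $T\le T_*$ or $p\le2(d^2+1)/(d-1)^2$. In these ranges, Theorem \ref{strich} determines the Strichartz constant of the half-wave equation on every flat torus, up to $N^\e$. On $\T^2$ this covers all $p$ when $T\le N^3$, and all $T$ when $p\le10$. The cases $T\le N$ and $p\le p_c$ are direct consequences of decoupling. For long-time estimates for the Schr\"odinger equation on generic tori, see \cite{DGG}.

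The work closest in method concerns spectral projectors on tori. Germain and Myerson \cite{GMy} sorted the caps of a thin spherical shell by the number of lattice points they contain and then applied decoupling. Demeter and Germain \cite{DG} developed this in the plane. We use their idea for sectors of a cone. Removing the pieces of a function that cannot reach a prescribed amplitude is a technique used for superlevel sets in \cite{GMW} and \cite{GM}. The domain in Theorem \ref{sharp} is in the spirit of Jarn\'ik's curves \cite{Ja}.

We explain the exponent $12$ in \S\ref{heur} and outline the argument in \S\ref{strategy}. Theorem \ref{level} is proved in \S\ref{levelsec}. It is applied to Strichartz estimates in \S\ref{strichsec} and to the discrepancy in \S\ref{mainsec}. The examples are built in \S\ref{exsec}, and the appendix derives decoupling for $C^2$ cones from the round case.

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on $d,h,\Omega,p,\beta,\e$, and $X\sim Y$ if also $Y\lesssim X$.

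\subsection{Obtaining the twelfth moment from the superlevel set estimate}\label{heur}

This subsection is informal. Take $d=2$ and $\beta=1$, so that $p_c=6$ and $T\approx R$. Roughly,
\[ R^{-1/2}D(r,x)\approx\sum_{N\ \text{dyadic}}N^{-1/2}v^{(N)}(x,r) \]
with normalized waves $v^{(N)}$. We want the proportion of $(x,r)$ with $|D|>\alpha R^{1/2}$ to be at most about $\alpha^{-12}$.

The $N$th term is $O(N^{1/2})$, so only $N\ge\alpha^2$ matters. Blurring the boundary of $r\Omega$ by $\alpha R^{-1/2}$ changes the count by $O(\alpha R^{1/2})$, so only $N\le R^{1/2}/\alpha$ matters. These conditions give $R^{-1}\le\alpha^{-6}$ and $N^{-3}\le\alpha^{-6}$, which handles the first two terms of $E$.

For the third term write $\alpha=N^{L/2}$. Then $L\le1$ and $\kappa\ge1+L$, and the required bound $N^{-1}\alpha^{-2\kappa}\le\alpha^{-6}$ follows from
\[ 1+L(1+L)-3L=(1-L)^2\ge0. \]
Without the factor $\alpha^{-2\kappa}$, the same argument would stop at the eighth moment.

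\subsection{Proof strategy}\label{strategy}

On a time interval of length $T$, decoupling separates frequencies into sectors of aperture $(NT)^{-1/2}$. The cost is a power of the largest number of lattice points in a sector. An average sector holds fewer points as $T$ grows, but a sector around a short integer vector always holds about $N$ points.

The points of an overfull sector must lie in a proper rational subspace of small covolume. Such subspaces are rare, so the overfull sectors together carry few frequencies, and their sum is small in $L^\infty$. Given $\alpha$, we remove as many of the fullest sectors as the amplitude $\alpha N^{1/2}$ allows and apply decoupling to the rest.

\section{Proof of Theorem \ref{level}}\label{levelsec}

A translation in $t$ only changes the arguments of the coefficients $a_j(k)$, so we may take $I=[0,T]$. If $T>T_*$, we cover $I$ by $O(T/T_*)$ intervals of length $T_*$, which does not change $\kappa$. We therefore assume $1\le T\le T_*$ throughout this section. Set
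\[ \sigma=(NT)^{-1/2},\qquad w=N\sigma=(N/T)^{1/2},\qquad n_0=Nw^{d-1}. \]
The condition $T\le T_*$ says that $n_0\ge1$.

Choose a maximal $\sigma$-separated set $\{\omega_\theta\}\subset S^{d-1}$. Assign each $k\in\A_N$ to one $\omega_\theta$ with $|k/|k|-\omega_\theta|\le\sigma$. This partitions $\A_N$ into \emph{sectors} $\theta$, and we let $n_\theta=\#\theta$.

\subsection{Lemmas about sectors}

\begin{lemma}[Decoupling]\label{dec}
Let $h$ be admissible, $C\ge1$ and $0<\delta\le1$. Let $\{\omega_\theta\}\subset S^{d-1}$ be $\delta^{1/2}$-separated. Suppose that each Schwartz function $F_\theta$ on $\R^{d+1}$ has Fourier support in
\[ \big\{(\xi,\tau):\tfrac12\le|\xi|\le4,\quad|\xi/|\xi|-\omega_\theta|\le C\delta^{1/2},\quad|\tau-h(\xi)|\le C\delta\big\}. \]
Then $\|\sum_\theta F_\theta\|_{p_c}\le C_\e\delta^{-\e}\big(\sum_\theta\|F_\theta\|_{p_c}^2\big)^{1/2}$.
\end{lemma}

For $h(\xi)=|\xi|$ this is the theorem of Bourgain and Demeter \cite[Theorem 1.2]{BD}. General $C^2$ cones in $\R^3$ are treated in \cite{GM}. The appendix gives the short reduction to \cite{BD} in all dimensions.

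\begin{lemma}\label{pc}
Let $v$ be a normalized wave whose coefficients are supported on sectors with $n_\theta\le n$. Then
\[ \frac1T\int_0^T\!\!\int_{\T^d}|v|^{p_c}\lesssim N^\e n^{\frac2{d-1}}. \]
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that $v=u_a$ with $\|a\|_2\le1$. Let $a_\theta=a1_\theta$. Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]^{d+1}$ and $\widehat\psi$ supported in $B(0,\frac14)$. Put $F_\theta=u_{a_\theta}(x,t)\psi(x/T,t/T)$.

The Fourier support of $F_\theta$ lies within $1/(4T)$ of the points $(k,h(k))$, $k\in\theta$. After dividing frequencies by $N$, Lemma \ref{dec} applies with $\delta=(NT)^{-1}=\sigma^2$. Note that $\delta^{-1}\le N^4$. Since $T\ge1$, periodicity in $x$ gives
\[ T^d\int_0^T\!\!\int_{\T^d}|u_a|^{p_c}\lesssim\Big\|\sum_\theta F_\theta\Big\|_{p_c}^{p_c},\qquad\|F_\theta\|_{p_c}^{p_c}\lesssim T^{d+1}\sup_t\|u_{a_\theta}(\cdot,t)\|_{L^{p_c}(\T^d)}^{p_c}. \]
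For each $t$, the function $u_{a_\theta}(\cdot,t)$ has $L^2$ norm $\|a_\theta\|_2$ and $L^\infty$ norm at most $n^{1/2}\|a_\theta\|_2$. Its $L^{p_c}$ norm is therefore at most $n^{\frac12-\frac1{p_c}}\|a_\theta\|_2$. The lemma follows because $\frac{p_c}2-1=\frac2{d-1}$.
\end{proof}

Let $P(n)=\sum_{\theta:\,n_\theta>n}n_\theta$ be the number of frequencies in sectors with more than $n$ points.

\begin{lemma}[Overfull sectors]\label{count}
There is a constant $C_0=C_0(d)$ with the following properties.
\begin{enumerate}
\item If $T\le N$, then $n_\theta\le C_0n_0$ for all $\theta$.
\item If $T\ge N$, then $n_\theta\le C_0N$ for all $\theta$.
\item If $N<T\le T_*$, $n\ge C_0n_0$ and $P(n)>0$, then $n/N\lesssim(P(n)/N)^{-\kappa/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a rational subspace $V\subset\R^d$ of dimension $j$, let $\Delta(V)\ge1$ be the covolume of $V\cap\Z^d$ in $V$. If a symmetric convex body $B\subset V$ contains $j$ linearly independent integer points, then
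\begin{equation}\label{vol}
\#(B\cap\Z^d)\le(j+1)^j\,|B|/\Delta(V).
\end{equation}
Indeed, the parallelepiped spanned by these points lies in $jB$ and contains a fundamental domain of $V\cap\Z^d$. The translates of this domain by the points of $B\cap\Z^d$ are disjoint and lie in $(j+1)B$.

Let $V$ be the span of a nonempty sector $\theta$, and let $j=\dim V$. The sector lies in the cylinder
\[ B_\theta=\{y:|y\cdot\omega_\theta|\le2N,\ |y-(y\cdot\omega_\theta)\omega_\theta|\le2w\}. \]
The space $V\cap\omega_\theta^\perp$ contains a subspace of dimension $j-1$. The slices of $B_\theta\cap V$ parallel to that subspace have diameter at most $4w$, and $B_\theta$ has diameter $O(N)$. Hence $|B_\theta\cap V|\lesssim Nw^{j-1}$, and \eqref{vol} gives
\begin{equation}\label{nth}
n_\theta\le C_0Nw^{j-1}/\Delta(V).
\end{equation}
Since $w\ge1$ when $T\le N$ and $w\le1$ when $T\ge N$, this proves (1) and (2).

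For (3), suppose that $n_\theta>n\ge C_0n_0$. By \eqref{nth}, we have $j\le d-1$ and
\[ 1\le\Delta(V)\le\Delta_j:=C_0Nw^{j-1}/n. \]
Since $V$ is spanned by points of $\A_N$, \eqref{vol} applied to a ball gives $\#(V\cap\A_N)\lesssim N^j/\Delta(V)$. By a theorem of Schmidt \cite{Sc}, the number of $j$-dimensional rational subspaces of $\R^d$ with $\Delta(V)\le X$ is $O(X^d)$. (For $d=2$ this just counts primitive vectors.) Summing over dyadic ranges of $\Delta(V)$, we find that
\[ P(n)\lesssim N^j\Delta_j^{d-1} \]
for some $j$ with $\Delta_j\ge1$. Now $w=N^{-\kappa/2}$ and $(d-1)\kappa/2\le1$, so
\[ (P(n)/N)^{\kappa/2}\lesssim w^{-(j-1)}\Delta_j^{(d-1)\kappa/2}\le w^{-(j-1)}\Delta_j=C_0N/n.\qedhere \]
\end{proof}

\subsection{Pruning the sectors}

\begin{proof}[Proof of Theorem \ref{level}]
For a large constant $C_1$, let
\[ n=C_0n_0+C_1N(1+\alpha)^{-\kappa}. \]
We claim that $P(n)\le\alpha^2N/4$. If $T\le N$, then $P(n)=0$ by part (1) of Lemma \ref{count}. Suppose that $T>N$ and $P(n)>\alpha^2N/4$. Part (2) gives $n<C_0N$ and part (3) gives $n\lesssim N\alpha^{-\kappa}$. Together these give $n\lesssim N(1+\alpha)^{-\kappa}$, which is false if $C_1$ is large enough.

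Write $v=v'+v''$, where $v''$ is obtained by restricting all the coefficients to the sectors with $n_\theta>n$. By Cauchy--Schwarz, $|v''|\le P(n)^{1/2}\le\alpha N^{1/2}/2$. Thus $|v'|>\alpha N^{1/2}/2$ on the superlevel set. By Chebyshev's inequality and Lemma \ref{pc}, the left side of \eqref{leveleq} is
\[ \lesssim N^\e n^{\frac2{d-1}}\big(\alpha N^{1/2}\big)^{-p_c}=N^\e\alpha^{-p_c}\,\frac1N\Big(\frac nN\Big)^{\frac2{d-1}}. \]
Since $(n_0/N)^{2/(d-1)}=N/T$, this proves the theorem.
\end{proof}

\section{Strichartz estimates from Theorem \ref{level}}\label{strichsec}

We prove \eqref{stricheq} and the first two lower bounds in Theorem \ref{strich}. Let $\|a\|_2=1$ and $u=u_a$.

\medskip\noindent\fbox{Case 1: $2\le p\le p_c$.} We may again assume that $T\le T_*$. By Lemma \ref{count}, Lemma \ref{pc} applies with $n=C_0(N+n_0)$. Also $\|u(\cdot,t)\|_2=1$ for all $t$. H\"older's inequality then gives $\|u\|_p\lesssim N^\e T^{1/p}(N+n_0)^{\frac12-\frac1p}$, which is the second term in \eqref{stricheq}.

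\medskip\noindent\fbox{Case 2: $p>p_c$.} We have $|u|\le\alpha_0N^{1/2}$ with $\alpha_0\sim N^{\frac{d-1}2}$. Integrate \eqref{leveleq} against $N^{p/2}\alpha^{p-1}d\alpha$ over $0<\alpha<\alpha_0$. Since $\alpha_0^{2\kappa/(d-1)}\sim N^\kappa$, we get
\[ \frac1T\|u\|_p^p\lesssim N^{\frac p2+2\e}\Big[\alpha_0^{p-p_c}\Big(\frac1T+\frac1{T_*}+\frac1{N^{1+\kappa}}\Big)+\frac1N\Big]. \]
Here $N^{-1-\kappa}\le T^{-1}+T_*^{-1}$ and $N^{p/2}\alpha_0^{p-p_c}\sim N^{dp/2-(d+1)}$. Therefore
\[ \|u\|_p^p\lesssim N^{2\e}\big[N^{\frac{dp}2-(d+1)}(1+T/T_*)+TN^{\frac p2-1}\big], \]
which implies \eqref{stricheq}.

\medskip
For the first lower bound take $a\equiv1$. Then $|u_a|\gtrsim N^d$ when $|x|,|t|\le c/N$, for a small constant $c$.

For the second, let $w=(N/T)^{1/2}$, and let $a$ be the indicator function of the set where $N\le k_1\le\frac32N$ and $|(k_2,\dots,k_d)|\le cw$. This set has $m\sim N(1+w)^{d-1}$ points. On it, $h(k)=\nabla h(e_1)\cdot k+O(c^2/T)$. Put $y=x+t\nabla h(e_1)$ modulo $\Z^d$. Then $|u_a|\gtrsim m$ whenever $0\le t\le T$, $|y_1|\le c/N$ and $|(y_2,\dots,y_d)|\le c/(1+w)$. This region has measure $\sim T/m$, so $S_p\gtrsim T^{1/p}m^{\frac12-\frac1p}$.

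The third lower bound is proved in \S\ref{exsec}.

\section{Proof of Theorem \ref{main}}\label{mainsec}

Translating $\Omega$ only translates $x$, for each fixed $r$. So we may assume that $0$ is an interior point of $\Omega$. Let $h$ be the support function of $\Omega$.

\subsection{The Fourier transform of $\Omega$}

\begin{lemma}\label{amp}
There is a function $b$, bounded on $|\xi|\ge\frac14$, such that in this region
\begin{equation}\label{FT}
\widehat{1_\Omega}(\xi)=|\xi|^{-\frac{d+1}2}\Big(\overline{b(\xi)}\,e(-h(\xi))+b(-\xi)\,e(h(-\xi))\Big).
\end{equation}
For $R\ge1$ and $k\in\Z^d\setminus\{0\}$ there are coefficients $c_j(k)$, depending on $R$, such that
\begin{equation}\label{sep}
(r/R)^{\frac{d-1}2}b(rk)=\sum_{j\in\Z}c_j(k)\,e\Big(\frac{jr}{4R}\Big)\quad\text{for }\tfrac R2\le r\le3R,\qquad\sum_j(1+|j|)^{3/2}|c_j(k)|^2\lesssim1.
\end{equation}
If $d=2$, then $b(\rho\omega)\to\frac1{2\pi}\varrho(\omega)^{1/2}e(-\frac38)$ as $\rho\to\infty$, uniformly in $\omega\in S^1$. Here $\varrho(\omega)$ is the radius of curvature at the point with outer normal $\omega$.
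\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty((\frac14,4))$ with $\zeta=1$ on $[\frac12,3]$. For \eqref{sep} it suffices to show that $y\mapsto\zeta(y)y^{(d-1)/2}b(Xy\omega)$ is bounded in $H^{3/4}(\R)$, uniformly in $X\ge1$ and $\omega\in S^{d-1}$. We then take $X=R|k|$ and expand in a Fourier series of period $4$.

If $\partial\Omega$ is smooth, stationary phase gives \eqref{FT} with $b$ a symbol of order zero, and the $H^{3/4}$ bound follows. It remains to treat $C^2$ curves in the plane.

Let $W=h(\omega)+h(-\omega)$. For $0\le s\le W$, let $\ell_\omega(s)$ be the length of the chord $\Omega\cap\{z:z\cdot\omega=h(\omega)-s\}$. Then
\[ \widehat{1_\Omega}(\rho\omega)=e(-\rho h(\omega))\int_0^W\ell_\omega(s)e(\rho s)\,ds. \]
Choose a smooth $\chi$ with $\chi(s)+\chi(1-s)=1$ and $\chi(s)=0$ for $s\ge\frac23$. Put $f(s)=\ell_\omega(s)\chi(s/W)$. Since $\ell_\omega(W-s)=\ell_{-\omega}(s)$, formula \eqref{FT} holds with
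\[ b(\rho\omega)=\rho^{3/2}\int_0^\infty f(s)e(-\rho s)\,ds. \]

Near the point with normal $\omega$, the boundary is a graph $s=g(z)$ with $g(0)=g'(0)=0$, $g''\sim1$ and $g''(0)=1/\varrho(\omega)$. The endpoints of the chord are the two branches of the inverse function. They satisfy $z'=1/g'$ and $z''=-g''/(g')^3$. Away from $s=0$ and $s=W$, the chords meet the boundary uniformly transversally. Hence $|f^{(i)}(s)|\lesssim s^{\frac12-i}$ for $i=0,1,2$.

The rescaled function $f_X(s)=X^{1/2}f(s/X)$ satisfies the same bounds. Use a fixed smooth cutoff to write $f_X=f_0+f_1$, with $f_0$ supported in $[0,2]$ and $f_1$ in $[1,\infty)$. Two integrations by parts give
\begin{equation}\label{bX}
y^{-3/2}b(Xy\omega)=\widehat{f_0}(y)-(2\pi y)^{-2}\widehat{f_1''}(y).
\end{equation}
All derivatives of $\widehat{f_0}$ are bounded. Since $|f_1''|\lesssim s^{-3/2}$, both $\int|f_1''|$ and $\int(1+s)^{3/2}|f_1''|^2$ are $O(1)$. So $\widehat{f_1''}$ is bounded in $L^\infty\cap H^{3/4}$. This proves \eqref{sep} and the boundedness of $b$.

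Finally, let $X\to\infty$. By uniform continuity of the curvature, $f_X$ converges to $2(2\varrho(\omega)s)^{1/2}$ in $C^2$ on compact subsets of $(0,\infty)$, uniformly in $\omega$. Dominated convergence in \eqref{bX} with $y=1$ shows that $b(X\omega)$ converges uniformly to
\[ 2(2\varrho(\omega))^{1/2}\,\Gamma(\tfrac32)(2\pi i)^{-3/2}=\tfrac1{2\pi}\varrho(\omega)^{1/2}e(-\tfrac38).\qedhere \]
\end{proof}

\subsection{Smoothing}

Fix an even function $\varphi\ge0$ in $C_c^\infty$ with integral $1$ and support in $\Omega$. Write $\varphi_\delta=\delta^{-d}\varphi(\cdot/\delta)$ for $0<\delta\le\frac12$, and let $D_\delta(r,\cdot)=D(r,\cdot)*\varphi_\delta$. By convexity,
\[ 1_{(r-\delta)\Omega}*\varphi_\delta\le1_{r\Omega}\le1_{(r+\delta)\Omega}*\varphi_\delta. \]
Summing over $\Z^d$, we obtain for $R\le r\le2R$
\begin{equation}\label{smooth}
|D(r,x)|\le\max_\pm|D_\delta(r\pm\delta,x)|+C_2R^{d-1}\delta.
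\end{equation}
Poisson summation and \eqref{FT} give
\begin{equation}\label{expand}
D_\delta(r,x)=2R^{\frac{d-1}2}\Real\sum_{N=1,2,4,\dots}v_N(x,r),
\end{equation}
where
\[ v_N(x,r)=\sum_{N\le|k|<2N}\Big(\frac rR\Big)^{\frac{d-1}2}\frac{b(rk)\widehat\varphi(\delta k)}{|k|^{\frac{d+1}2}}\,e\big(k\cdot x+rh(k)\big). \]
For $\frac R2\le r\le3R$ and any $M\ge0$,
\begin{equation}\label{sup}
|v_N|\le C_MN^{\frac{d-1}2}(1+\delta N)^{-M}.
\end{equation}
Taking $\delta\sim R^{-\frac{d-1}{d+1}}$ recovers the classical bound
\begin{equation}\label{hlawka}
|D(r,x)|\lesssim R^{\frac{d(d-1)}{d+1}},\qquad R\le r\le2R.
\end{equation}

Now insert \eqref{sep} into $v_N$ and put $a_j(k)=c_j(k)\widehat\varphi(\delta k)|k|^{-(d+1)/2}$ for $k\in\A_N$. By Cauchy--Schwarz,
\[ \sum_j\|a_j\|_2\lesssim\Big(\sum_j(1+|j|)^{3/2}\|a_j\|_2^2\Big)^{1/2}\lesssim N^{-1/2}. \]
So we may fix a constant $C_3$ such that, for $\frac R2\le r\le3R$ and $N\ge2$,
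\begin{equation}\label{norm}
C_3^{-1}N^{1/2}v_N\text{ is a normalized wave at frequency }N,\qquad|v_N|\le C_3N^{\frac{d-1}2}.
\end{equation}

\subsection{The superlevel sets of $D$}

Let $q=p_\beta-p_c=2\beta(d+1)/(d-1)^2$. The next lemma is the general form of the computation in \S\ref{heur}.

\begin{lemma}\label{numer}
Suppose that $T\ge R^\beta$, $0<\alpha\le N^{\frac{d-1}2}$ and $\alpha N\le R^{\frac{d-1}2}$. Then the quantity $E$ in \eqref{leveleq} satisfies $E\le3\alpha^{-q}$.
\end{lemma}

\begin{proof}
Since $E\le3$, we may assume that $\alpha\ge1$. Write $\alpha=N^{L/2}$ with $0\le L\le d-1$. Then
\[ \alpha^q=N^{\beta L(d+1)/(d-1)^2},\qquad T\ge R^\beta\ge N^{\beta(L+2)/(d-1)}. \]
From $L\le d-1$ we get $L(d+1)\le(L+2)(d-1)\le(d+1)(d-1)$. Therefore
\[ \alpha^q\le N^{\beta(L+2)/(d-1)}\le\min(T,T_*)\le N^{1+\kappa}. \]
This bounds the first two terms of $E$ by $\alpha^{-q}$. It also shows that $(d-1)\kappa\ge\beta(L+2)-(d-1)$.

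For the third term it suffices to show that $L\big(\beta(d+1)-(d-1)\kappa\big)\le(d-1)^2$. By the lower bound for $\kappa$, the left side is at most
\[ L\big(\beta(d-1-L)+d-1\big)\le L\big(2(d-1)-L\big)\le(d-1)^2.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\alpha>0$, define
\[ \mu(\alpha)=R^{-\beta}\big|\{(x,r)\in\T^d\times[R,R+R^\beta]:|D(r,x)|>\alpha R^{\frac{d-1}2}\}\big|. \]
We will show that for each $0<s<1$, uniformly in $R$,
\begin{equation}\label{tail}
\mu(\alpha)\lesssim_s\alpha^{-(p_\beta-sq)}.
\end{equation}

Let $\e\in(0,\frac12)$ be small, depending on $s$. Since $\mu\le1$, we may assume that $\alpha$ exceeds a large constant depending on $\e$. By \eqref{hlawka} we may also assume that $\alpha\lesssim R^{(d-1)/2}$. Choose
\[ \delta=c_0\alpha R^{-\frac{d-1}2}, \]
with $c_0$ so small that $\delta\le\frac12$ and $C_2c_0\le\frac12$. Let $I=[R-\frac12,R+R^\beta+\frac12]\subset[\frac R2,3R]$, so that $T=R^\beta+1$. By \eqref{smooth} and \eqref{expand},
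\[ \mu(\alpha)\lesssim\frac1T\Big|\Big\{(x,r)\in\T^d\times I:\sum_N|v_N|>\frac\alpha4\Big\}\Big|. \]

By \eqref{sup} with $M$ large, the term $N=1$ and the terms with $\delta N>N^\e$ contribute $O_\e(1)\le\alpha/8$ to the sum. For each remaining $N$, put
\[ \alpha_N=c_1\alpha N^{-\e}, \]
where $c_1\le c_0$ is so small that $C_3\sum_N\alpha_N\le\alpha/8$. Then
\[ \mu(\alpha)\lesssim\sum_{N\ge2,\ \delta N\le N^\e}\mu_N,\qquad\mu_N=\frac1T\big|\{(x,r)\in\T^d\times I:|v_N|>C_3\alpha_N\}\big|. \]

Fix $N$ in this sum with $\mu_N>0$. By \eqref{norm}, $\alpha_N\le N^{(d-1)/2}$. The condition $\delta N\le N^\e$ gives $\alpha_NN\le R^{(d-1)/2}$. Theorem \ref{level} at amplitude $\alpha_N$ and Lemma \ref{numer} now give
\[ \mu_N\lesssim N^\e\alpha_N^{-p_c}E,\qquad E\le3\alpha_N^{-q}. \]
We also have $N^{1/2}\le\delta^{-1}\lesssim R^{(d-1)/2}$. Hence $T\gtrsim N^{\beta/(d-1)}$, and so $E\lesssim N^{-\beta/(d-1)}$. Taking the geometric mean of the two bounds for $E$, with weights $1-s$ and $s$, we obtain
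\[ \mu_N\lesssim\alpha^{-(p_\beta-sq)}N^{(1+p_\beta)\e-\frac{s\beta}{d-1}}. \]
For small $\e$ the exponent of $N$ is negative. Summing over dyadic $N$ proves \eqref{tail}.

It remains to integrate:
\[ M_p(R,\beta)=pR^{p\frac{d-1}2}\int_0^\infty\alpha^{p-1}\mu(\alpha)\,d\alpha. \]
If $p<p_\beta$, the integral is $O(1)$ by \eqref{tail} with $s$ small. By \eqref{hlawka}, $\mu(\alpha)=0$ for $\alpha\ge CR^{\frac{(d-1)^2}{2(d+1)}}$. So if $p\ge p_\beta$, the integral is $O\big(R^{(p-p_\beta)\frac{(d-1)^2}{2(d+1)}+\e}\big)$. This is the stated bound, because $p_\beta\frac{(d-1)^2}{2(d+1)}=d-1+\beta$.
\end{proof}

\section{Sharp examples (Proof of Theorem \ref{sharp} and the last claim of Theorem \ref{strich})}\label{exsec}

A $C^2$ perturbation of $|\xi|$ can make most frequencies of size $N$ return to phase at a time close to $T_*$. Fix integers $N_i$ with $\log N_i\ge2^i$ and $N_{i+1}\ge N_i^{i+3}$. For a large constant $C_4$, put
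\[ Q_i=C_42^iN_i^{\frac{d+1}{d-1}}\lesssim N_i^{\frac{d+1}{d-1}}\log N_i. \]

\begin{lemma}\label{perturb}
For each $i$, let $V_i$ be a set of integer vectors with $0<|k|\le2N_i$. Suppose that there are radii $\rho_k\le1$, $k\in V_i$, such that the balls $B(k/|k|,\rho_k)$ are disjoint and
\[ |k|\rho_k^2\gtrsim N_i^{-\frac{d+1}{d-1}}. \]
If $C_4$ is large enough, there is an admissible $h$, positive away from $0$, such that
\[ \dist(Q_ih(k),\Z)\lesssim N_i^{-i-1}\qquad\text{for all $i$ and all }k\in V_i. \]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi(0)=1$. Let $h_0(\xi)=|\xi|$ and $h_i=h_{i-1}+g_i$, where
\[ g_i(\xi)=|\xi|\sum_{k\in V_i}\lambda_k\,\chi\Big(\frac{\xi/|\xi|-k/|k|}{\rho_k}\Big). \]
Choose $0\le\lambda_k<(Q_i|k|)^{-1}$ so that $Q_ih_i(k)\in\Z$. Since the bumps have disjoint supports,
\[ \|g_i\|_{C^2(S^{d-1})}\lesssim\max_k\lambda_k\rho_k^{-2}\lesssim C_4^{-1}2^{-i},\qquad|g_i(\xi)|\le|\xi|/Q_i. \]
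So $h=\lim h_i$ is as close to $|\xi|$ in $C^2(S^{d-1})$ as we wish, and it is admissible. For $k\in V_i$,
\[ Q_i|h(k)-h_i(k)|\lesssim N_iQ_i/Q_{i+1}\le N_i^{-i-1}.\qedhere \]
\end{proof}

\begin{proof}[The third lower bound in Theorem \ref{strich}]
Let $N=N_i$ and use the sectors of \S\ref{levelsec} with $T=T_*$. Then $n_0=1$, $\sigma=N^{-d/(d-1)}$ and $\kappa=2/(d-1)$. Lemma \ref{count} gives $P(n)\lesssim N^dn^{-(d-1)}$ for $n\ge C_0$. For a suitable constant $n$, at least half of $\A_N$ therefore lies in sectors with at most $n$ points. In particular, there are $\gtrsim N^d$ nonempty sectors.

Choose one point from each nonempty sector, and pass to a subset $V_i$ with $\sigma$-separated directions and $\#V_i\gtrsim N^d$. Apply Lemma \ref{perturb} with $\rho_k=\sigma/3$, and let $a=1_{V_i}$. For large $i$ we have $|u_a(x,t)|\gtrsim N^d$ whenever $|x|\le c/N$ and $|t-lQ_i|\le c/N$ for an integer $0\le l\le N^i$. Hence, for $1\le T\le N^i$,
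\[ S_p(N,T)\gtrsim N^{\frac d2-\frac{d+1}p}(T/Q_i)^{1/p}\gtrsim(T/\log N)^{\frac1p}N^{\frac d2-\frac{d(d+1)}{(d-1)p}}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d=2$, and let $V_i$ consist of all primitive vectors with $|k|\le N_i$. Distinct primitive vectors satisfy $\big|k/|k|-k'/|k'|\big|\ge(|k||k'|)^{-1}$. So Lemma \ref{perturb} applies with $\rho_k=(4N_i|k|)^{-1}$.

The function $H(\phi)=h(\cos\phi,\sin\phi)$ is $C^2$ and $H+H''>0$. Thus $h$ is the support function of a convex body $\Omega$ whose boundary is $C^2$, with radius of curvature $H+H''$.

Let $N=N_i$ and $R=R_i=Q_i$, with $i$ large. Every nonzero $k\in\Z^2$ with $|k|\le N$ is a positive multiple, by a factor at most $N$, of a vector in $V_i$. For such $k$ and $R\le r\le R+c/N$, it follows that
\[ \dist(rh(k),\Z)\lesssim c+N^{-i}. \]

Fix a nonzero, radial, smooth $\psi\ge0$ supported in $\frac12\le|\xi|\le1$, and let $K(x)=\sum_k\psi(k/N)e(k\cdot x)$. Poisson summation gives $\|K\|_{L^{p'}(\T^2)}\lesssim N^{2/p}$. By \eqref{FT},
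\[ \int_{\T^2}D(r,x)K(x)\,dx=2r^{1/2}\sum_k\psi(k/N)|k|^{-3/2}\Real\big[b(rk)e(rh(k))\big]. \]
We have $\Real e(-\frac38)<0$. By the last part of Lemma \ref{amp}, each real part in this sum is less than a fixed negative constant if $c$ is small and $i$ is large. So the integral has absolute value $\gtrsim(RN)^{1/2}$.

H\"older's inequality gives $\|D(r,\cdot)\|_p^p\gtrsim R^{p/2}N^{p/2-2}$ on an interval of radii of length $c/N$. Since $N^3\lesssim R\lesssim N^3\log N$, we conclude that
\[ M_p(R,\beta)\gtrsim R^{\frac p2-\beta}N^{\frac p2-3}\gtrsim R^{\frac{2p}3-1-\beta-\e}.\qedhere \]
\end{proof}

\section{Appendix: Decoupling for $C^2$ cones}

We deduce Lemma \ref{dec} from the round case by the iteration of Pramanik and Seeger \cite{PS}. We may assume that $\delta$ is small. Split the directions into $O(1)$ groups and rotate each group. We may then assume that all frequencies have the form $\xi=\eta(y,1)$, with $y\in\R^{d-1}$, $|y|\le1$ and $\eta\sim1$. Here $h(\xi)=\eta\phi(y)$, where $\phi(y)=h(y,1)$ has a continuous, positive definite Hessian. Let $\varpi$ be a modulus of continuity for $D^2\phi$.

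Let $y_\theta$ be the point corresponding to $\omega_\theta$. For a cube $Q\subset\R^{d-1}$ with center $y_Q$ and side $\rho\ge\delta^{1/2}$, let $F_Q=\sum_{y_\theta\in Q}F_\theta$. On the Fourier support of $F_Q$ we have $|y-y_Q|\le C'\rho$. Make the change of variables that fixes $\eta$ and sets
\[ \tilde y=\rho^{-1}D^2\phi(y_Q)^{1/2}(y-y_Q),\qquad\tilde\tau=\rho^{-2}\big(\tau-\eta\phi(y_Q)-\eta\nabla\phi(y_Q)\cdot(y-y_Q)\big). \]
The map $(\eta y,\eta,\tau)\mapsto(\eta\tilde y,\eta,\tilde\tau)$ is linear. By Taylor's theorem, on the image of the support we have $|\tilde y|\lesssim1$ and
\[ \tilde\tau=\tfrac12\eta|\tilde y|^2+O\big(\varpi(C'\rho)+\delta\rho^{-2}\big). \]
The surface $\tilde\tau=\frac12\eta|\tilde y|^2$ is a linear image of the round cone.

Fix a large integer $K$, and choose $\rho_0$ with $\varpi(C'\rho_0)\le K^{-2}$. If $K\delta^{1/2}\le\rho\le\rho_0$, the error above is $O(K^{-2})$. The subcubes $Q'\subset Q$ of side $\rho/K$ then correspond to boundedly overlapping planks of aperture $\sim K^{-1}$ on the round cone. By \cite{BD},
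\[ \|F_Q\|_{p_c}\le C_\e K^\e\Big(\sum_{Q'\subset Q}\|F_{Q'}\|_{p_c}^2\Big)^{1/2}, \]
with $C_\e$ independent of $K$ and $Q$. Take $K$ so large that $C_\e\le K^\e$.

Use Cauchy--Schwarz to pass to cubes of side $\rho_0$, and iterate the last inequality until the side is less than $K\delta^{1/2}$. Each final cube contains $O(K^{d-1})$ points $y_\theta$, so one more use of Cauchy--Schwarz reaches the functions $F_\theta$. The iteration has at most $\log(\delta^{-1/2})/\log K$ steps, each costing $K^{2\e}$. The total constant is $O_{K,\rho_0}(\delta^{-\e})$, which proves Lemma \ref{dec}. \qed

\end{document}
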